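\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}

\begin{document}

\title[Almost rectangular Macdonald functions]
{Almost rectangular Macdonald functions by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cai's vertex operator realization of the Macdonald
functions of almost rectangular shapes, and of his q-Dyson lowering operator
formula for them. One interpolation sum yields both the orthogonality and the
normalizing constant: for the former every term vanishes, and for the latter
one term remains. Neither the q-Dyson theorem nor any norm formula for
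Macdonald functions is used.
\end{abstract}
\maketitle

\section{Introduction}
Every Macdonald function \cite{M} is a polynomial in the one-row functions
$Q_m$. This polynomial is particularly simple when the two parameters are $q$
and $q^\beta$, with $\beta$ a positive integer, and the shape is an almost
rectangular partition $\rho=((k+1)^t,k^s)$. Put $n=s+t$, write
$(x;q)_m=(1-x)(1-qx)\dotsm(1-q^{m-1}x)$, and let
\begin{gather}
\label{F:F}
F(z_1,\dotsc,z_n)=\prod_{1\leq i<j\leq n}
\Big(\frac{z_i}{z_j};q\Big)_\beta\Big(\frac{qz_j}{z_i};q\Big)_\beta,\\
\label{F:C}
C_\rho=q^{st\beta}\,\frac{(q;q^\beta)_s(q;q^\beta)_t}{(q;q^\beta)_n}\,
\frac{(q;q)_{n\beta}}{(q;q)_\beta^n}.
\end{gather}
The main theorem of Cai \cite[Theorem 5.2]{C} says that
\begin{equation}\label{F:intro}
C_\rho Q_\rho(q,q^\beta)=F(D_1,\dotsc,D_n).Q_{\rho_1}\dotsm Q_{\rho_n},
\end{equation}
where $D_i$ subtracts one from the $i$th subscript, and that $n$ components of
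a vertex operator create this function. As $q\to1$ one recovers the
hyperdeterminant formulas for Jack functions in \cite{Ma,BBL}. We prove the
whole theorem (Theorem \ref{T:main}) from the definition of $Q_\rho$ and
Lagrange's interpolation formula. There are two steps.

First, we show that the right side of (\ref{F:intro}) has the orthogonality
which characterizes $Q_\rho$. Interpolation writes each of the scalar products
in question as a sum over placements of $n$ disjoint blocks of length $\beta$
in a row of $n\beta+k+1$ sites. Terms of lower degree may be added to the
polynomial being summed. After a suitable addition, each one-row factor becomes,
up to sign, an elementary symmetric function of some uncovered sites. There are
too few such sites, so every term is zero.

Second, we read off the constant as the coefficient of
$Q_{\rho_1}\dotsm Q_{\rho_n}$. This coefficient visibly does not depend on $k$.
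For $k=0$ the same sum reduces to one term, which telescopes to $C_\rho$.

We know of two earlier routes. The proof in \cite{C} establishes a partial
fraction splitting of a q-Dyson product and runs two inductions on it, one for
a vanishing theorem and one for a diagonal coefficient. It then divides by
Macdonald's norm formula to reach $C_\rho$. Later extensions of these constant
term identities \cite{Z2,HJZ} also rest on the splitting. The other route is to
symmetrize $F$ and apply the integral representation of $Q_\la$; see
\cite[VI.9]{M}, \cite[Theorem 3.1]{Lu} and, for rectangles, \cite{SKAO}. That
deduction is brief, but it takes as input the orthogonality of Macdonald
polynomials on the torus and the evaluation of their norms there, which
includes the equal parameter q-Dyson identity. Our proof needs none of these
results and has no induction on the number of variables. The more general
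vanishing theorem of \cite{C}, for unequal parameters, is neither used nor
reproved.

Our tools have the following sources. The coefficient formula behind Lemma
\ref{L:interpolation} is due to Laso\'n \cite{La} and to Karasev and Petrov
\cite{KP}. The closest argument to ours is the proof of the q-Dyson theorem by
K\'arolyi and Nagy \cite{KN}, from which we take the nodes $1,q,q^2,\dotsc$ and
the spacing of the surviving points. Their method was developed in \cite{KLW}
and \cite{KNPV}; the latter paper changes lower degree terms systematically,
and its Section 4 uses nearly the same grid as we do. A cancellation like
(\ref{F:holes}) occurs, within a different method, in Zhou \cite{Z1}. Our
auxiliary polynomials are variants of the one-row and one-column interpolation
Macdonald polynomials (cf.\ \cite{O}), whose theory we do not need. What we add
is the choice of these polynomials in Propositions \ref{P:vanishing} and
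\ref{P:constant}, which lets one sum prove the entire theorem.

Section 2 fixes the notation for Macdonald functions, and Section 3 repeats the
standard computation with the vertex operator. Section 4 carries out the two
steps above. The theorem is stated and deduced in Section 5.

\section{Macdonald functions and the dominance order}
We follow \cite{M} for partitions: $|\la|$ is the weight, $l(\la)$ the length,
$m_r(\la)$ the multiplicity of $r$, and $\geq$ the dominance order on
partitions of equal weight. The coefficient of
$z^v=z_1^{v_1}\dotsm z_n^{v_n}$ in $f$ is written $[z^v]f$.

Fix a positive integer $\beta$. Give $\Lambda=\mathbb{Q}(q)[p_1,p_2,\dotsc]$
the scalar product
\[
\langle p_\la,p_\mu\rangle=\delta_{\la\mu}\prod_{r\geq1}m_r(\la)!\,
\Big(r\,\frac{1-q^r}{1-q^{r\beta}}\Big)^{m_r(\la)},
\]
and define $Q_m$, with $Q_m=0$ for $m<0$, by
\[
H(u)=\sum_mQ_mu^m
=\exp\Big(\sum_{r\geq1}\frac{p_ru^r}{r}\,\frac{1-q^{r\beta}}{1-q^r}\Big).
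\]
The products $g_\la=Q_{\la_1}Q_{\la_2}\dotsm$ are a basis of $\Lambda$. As in
\cite{C}, we take the definition of \cite[VI.4]{M} in the following form.

\begin{definition}\label{D:Q}
The Macdonald function $Q_\la=Q_\la(q,q^\beta)$ is the element of
$g_\la+\operatorname{span}\{g_\mu:\mu>\la\}$ which is orthogonal to every
$g_\mu$ with $\mu>\la$.
\end{definition}

There is exactly one such element, since the scalar product is positive
definite for $0<q<1$ and so the Gram matrix of these $g_\mu$ is invertible.

For $f\in\Lambda$, let $f(z)$ be its image under
$p_r\mapsto z_1^r+\dotsb+z_n^r$. Expanding the exponentials gives
$H(z_1)\dotsm H(z_n)=\sum_\la p_\la\, p_\la(z)/\langle p_\la,p_\la\rangle$.
Hence
\begin{equation}\label{F:kernel}
\langle H(z_1)\dotsm H(z_n),f\rangle=f(z).
\end{equation}
The definition of $H(u)$ also gives
\begin{equation}\label{F:Qz}
\sum_mQ_m(z)u^m=\prod_{i=1}^n(z_iu;q)_\beta^{-1}.
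\end{equation}

From now on $s\geq1$, $t\geq0$ and $k\geq0$ are integers, $n=s+t$, and
$\rho=(\rho_1,\dotsc,\rho_n)$ consists of $t$ entries $k+1$ followed by $s$
entries $k$.

\begin{lemma}\label{L:dominance}
Let $\mu$ be a partition of weight $|\rho|$.\\
\textnormal{(1)} If $l(\mu)\leq n$, then $\mu\geq\rho$.\\
\textnormal{(2)} If $\mu>\rho$, then $\mu_1\geq k+2$ or $\mu_{t+1}\geq k+1$.
\end{lemma}
\begin{proof}
(1) Fix $i$. If $\mu_i>k$, then $\mu_j\geq\rho_j$ for all $j\leq i$. If
$\mu_i\leq k$, then $\mu_j\leq\rho_j$ for all $j>i$. In both cases
$\mu_1+\dotsb+\mu_i\geq\rho_1+\dotsb+\rho_i$.

(2) If both inequalities fail, then $\mu_j\leq\rho_j$ for all $j\leq n$, and so
$\mu\leq\rho$.
\end{proof}

\section{The vertex operator and the q-Dyson product}
Let $V=\bigoplus_{m\in\frac12\mathbb{Z}}\Lambda\otimes e^{m\eta}$. The vertex
operator of \cite{C} is
\[
X(z)=\sum_mX_{-m}z^m=H(z)\,M(z)\,
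\exp\Big(-\sum_{r\geq1}z^{-r}\,\frac{q^{-r\beta}-q^{r\beta}}{1-q^{r\beta}}\,
\frac{\partial}{\partial p_r}\Big),
\]
where $H(z)$ acts by multiplication and
$M(z).f\otimes e^{m\eta}=z^{(2m+1)\beta}f\otimes e^{(m+1)\eta}$. Set
\[
\epsilon_q(\beta,n)=(-1)^{\beta n(n-1)/2}q^{-\beta(\beta+1)n(n-1)/4}.
\]

\begin{lemma}\label{L:vertex}
With $F$ as in \textnormal{(\ref{F:F})},
\[
X(z_n)\dotsm X(z_1).1\otimes e^{-n\eta/2}
=\epsilon_q(\beta,n)\,F\,H(z_1)\dotsm H(z_n)\otimes e^{n\eta/2}.
\]
\end{lemma}
\begin{proof}
The last factor of $X(z_j)$ is a ring homomorphism which translates each $p_r$.
It therefore multiplies each $H(z_i)$ with $i<j$ by
\[
\exp\Big(-\sum_{r\geq1}\frac{(z_i/z_j)^r}{r}\,
\frac{q^{-r\beta}-q^{r\beta}}{1-q^r}\Big)=(q^{-\beta}z_i/z_j;q)_{2\beta}.
\]
The operators $M(z_i)$ contribute
$\prod_iz_i^{(2i-1-n)\beta}=\prod_{i<j}(z_j/z_i)^\beta$. Finally,
\[
(z_j/z_i)^\beta(q^{-\beta}z_i/z_j;q)_{2\beta}
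=(-1)^\beta q^{-\beta(\beta+1)/2}(z_i/z_j;q)_\beta(qz_j/z_i;q)_\beta.
\qedhere
\]
\end{proof}

The lowering operators act by
$D_1^{v_1}\dotsm D_n^{v_n}.g_\rho=Q_{\rho_1-v_1}\dotsm Q_{\rho_n-v_n}$,
extended linearly to Laurent polynomials in the $D_i$. Thus
\begin{equation}\label{F:lowering}
F(D_1,\dotsc,D_n).g_\rho=[z^\rho]\,F\,H(z_1)\dotsm H(z_n).
\end{equation}

\section{Two q-Dyson coefficients}
Put $d_i=(n-1)\beta+\rho_i$. Call $a\in\mathbb{Z}^n$ a \emph{placement} if
$0\leq a_i\leq d_i$ for all $i$, and
\begin{equation}\label{F:spacing}
a_j\geq a_i+\beta\quad\text{or}\quad a_i\geq a_j+\beta+1
\qquad\text{whenever }i<j.
\end{equation}
We write $q^a=(q^{a_1},\dotsc,q^{a_n})$.

\begin{lemma}\label{L:interpolation}
For every polynomial $G(z_1,\dotsc,z_n)$ of total degree at most $|\rho|$,
\begin{equation}\label{F:sum}
[z^\rho]FG=\sum_aG(q^a)\,W_1(a)\dotsm W_n(a),
\end{equation}
where $a$ runs over the placements and
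\[
W_i(a)=q^{-\rho_ia_i}\,
\frac{\prod_{j<i}(q^{a_j-a_i};q)_\beta\prod_{j>i}(q^{1+a_j-a_i};q)_\beta}
{\prod_{0\leq c\leq d_i,\ c\neq a_i}(1-q^{c-a_i})}.
\]
The left side depends only on the part of $G$ of degree $|\rho|$.
\end{lemma}
\begin{proof}
For $0\leq e\leq d_i$, interpolate $x^e$ at $1,q,\dotsc,q^{d_i}$ and compare
the coefficients of $x^{d_i}$. This gives
\[
\sum_{b=0}^{d_i}q^{be}\prod_{0\leq c\leq d_i,\ c\neq b}(q^b-q^c)^{-1}
=\delta_{e,d_i}.
\]
In any monomial other than $z^d$ of degree at most $d_1+\dotsb+d_n$, some $z_i$
has exponent less than $d_i$. By linearity, every polynomial $f$ of degree at
most $d_1+\dotsb+d_n$ therefore satisfies
\[
[z^d]f=\sum_{0\leq a_i\leq d_i}f(q^a)
\prod_{i=1}^n\ \prod_{0\leq c\leq d_i,\ c\neq a_i}(q^{a_i}-q^c)^{-1}.
\]
Take $f=(z_1\dotsm z_n)^{(n-1)\beta}FG$, and group the factors of $F$ by the
variable in their denominator. The summand becomes $G(q^a)\prod_iW_i(a)$. If
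(\ref{F:spacing}) fails for a pair $i<j$, then the factor of $F$ indexed by
that pair vanishes at $q^a$. The last assertion holds because $F$ is
homogeneous of degree zero.
\end{proof}

Let $N=n\beta+k$, and call $0,1,\dotsc,N$ the \emph{sites}. We picture a
placement by its \emph{blocks} $B_i=\{a_i,a_i+1,\dotsc,a_i+\beta-1\}$, and call
a site a \emph{hole} if it lies in no block. The definition of a placement
says that:
\begin{itemize}
\item[(P1)] the blocks are disjoint sets of sites, so there are $k+1$ holes;
\item[(P2)] if $B_i$ contains $N$, then $i\leq t$;
\item[(P3)] if $B_j$ begins immediately after $B_i$ ends, then $i<j$.
\end{itemize}

\begin{lemma}\label{L:hole}
In every placement, one of the sites $N,N-\beta,\dotsc,N-t\beta$ is a hole.
\end{lemma}
\begin{proof}
Suppose that all are covered. The block covering $N$ ends at $N$, so the block
covering $N-\beta$ ends at $N-\beta$, and so on. By (P2) and (P3), the indices
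of these $t+1$ blocks decrease strictly from a number at most $t$. This is
impossible.
\end{proof}

\begin{proposition}\label{P:vanishing}
If $\mu>\rho$, then $[z^\rho]F\,g_\mu(z)=0$.
\end{proposition}
\begin{proof}
For a set $S$ of sites, define polynomials $Q_m^S(z)$ by
\[
\sum_mQ_m^S(z)u^m=\frac{\prod_{c\in S}(1-q^cu)}{\prod_{i=1}^n(z_iu;q)_\beta}.
\]
By (\ref{F:Qz}), $Q_m^S(z)$ equals $Q_m(z)$ plus terms of lower degree. So we
may replace any factor $Q_m(z)$ of $g_\mu(z)$ by any $Q_m^S(z)$ without
changing the coefficient. If $S$ contains all blocks of a placement $a$, then
at $z=q^a$ the denominator cancels by (P1), and
\begin{equation}\label{F:holes}
\sum_mQ_m^S(q^a)u^m=\prod_{\text{holes }c\in S}(1-q^cu).
\end{equation}

Now use Lemma \ref{L:dominance}(2). If $\mu_1\geq k+2$, replace the first
factor, taking for $S$ the set of all sites. Then (\ref{F:holes}) has degree
$k+1$, so the new factor vanishes at every placement.

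If $\mu_{t+1}\geq k+1$, then for $r=0,\dotsc,t$ replace the factor
$Q_{\mu_{r+1}}(z)$, taking for $S$ the set of all sites except $N-r\beta$.
Whenever $N-r\beta$ is a hole, (\ref{F:holes}) applies and has degree
$k<\mu_{r+1}$, so this factor vanishes. By Lemma \ref{L:hole}, that happens for
some $r$ at every placement.

In both cases all terms of (\ref{F:sum}) are zero.
\end{proof}

Let $e_t(z)$ be the $t$th elementary symmetric polynomial in $z_1,\dotsc,z_n$.

\begin{proposition}\label{P:constant}
One has $[z^\rho]F\,(z_1\dotsm z_n)^ke_t(z)=C_\rho$.
\end{proposition}
\begin{proof}
Cancelling $(z_1\dotsm z_n)^k$, we may assume $k=0$. We apply (\ref{F:sum}) to
\[
G(z)=[u^t]\,\frac{\prod_{i=1}^n(1+z_iu)}{\prod_{r=0}^s(1+q^{r\beta}u)},
\]
which equals $e_t(z)$ plus terms of lower degree.

A placement now has one hole, and by Lemma \ref{L:hole} it is $m\beta$ for some
$m\geq s$. The blocks before it begin at $0,\beta,\dotsc,(m-1)\beta$. If $m>s$,
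then at $z=q^a$ the fraction defining $G$ is a polynomial in $u$ of degree
$n-s-1=t-1$, so $G(q^a)=0$. If $m=s$, then (P2) and (P3) force the blocks to be
arranged as $B_{t+1},\dotsc,B_n$, the hole, $B_1,\dotsc,B_t$. Thus only one
placement contributes:
\[
a_i=1+(s+i-1)\beta\quad(i\leq t),\qquad a_i=(i-t-1)\beta\quad(i>t).
\]
For this placement,
\begin{equation}\label{F:G}
G(q^a)=[u^t]\,\frac{\prod_{i\leq t}(1+q^{a_i}u)}{1+q^{s\beta}u}
=\prod_{i\leq t}(q^{a_i}-q^{s\beta})=(-1)^tq^{st\beta}(q;q^\beta)_t.
\end{equation}

The numerator of $W_i(a)$ is the product of $1-q^{c-a_i}$ over all $c$ in the
blocks $B_j$ with $j<i$ and in the shifted blocks $B_j+1$ with $j>i$. In the
arrangement above these sets fill
\[
\{\rho_i,\dotsc,a_i-1\}\cup\{a_i+\beta+1,\dotsc,d_i+\beta\},
\]
where $\rho_i=1$ for $i\leq t$ and $\rho_i=0$ for $i>t$. So the factors with
$c<a_i$ cancel against the denominator, except that $1-q^{-a_i}$ is left in the
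denominator when $i\leq t$. Writing $d_i-a_i=r_i\beta$, we get
\[
W_i(a)=\frac{(q^{\beta+1};q)_{r_i\beta}}{(q;q)_{r_i\beta}}
\Big(\frac{q^{-a_i}}{1-q^{-a_i}}\Big)^{\rho_i}
=\frac{(q;q)_{(r_i+1)\beta}}{(q;q)_{r_i\beta}\,(q;q)_\beta}\,
(q^{a_i}-1)^{-\rho_i}.
\]
The $r_i$ are $t-1,\dotsc,0,n-1,\dotsc,t$, so the product telescopes:
\[
W_1(a)\dotsm W_n(a)=\frac{(q;q)_{n\beta}}{(q;q)_\beta^n}\cdot
(-1)^t\,\frac{(q;q^\beta)_s}{(q;q^\beta)_n}.
\]
Multiplying by (\ref{F:G}) gives (\ref{F:C}).
\end{proof}

\section{Macdonald functions of almost rectangular shapes}

\begin{theorem}\cite[Theorem 5.2]{C}\label{T:main}
Let $\rho=((k+1)^t,k^s)$ with $k,s>0$ and $t\geq0$, let $n=s+t$, and let
$\beta$ be a positive integer. With $C_\rho$ as in \textnormal{(\ref{F:C})},
\begin{gather}
\label{F:mainvertex}
X_{-\rho_n}\dotsm X_{-\rho_1}.1\otimes e^{-n\eta/2}
=\epsilon_q(\beta,n)\,C_\rho\,Q_\rho(q,q^\beta)\otimes e^{n\eta/2},\\
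\label{F:mainlowering}
C_\rho\,Q_\rho(q,q^\beta)=\prod_{1\leq i<j\leq n}
\Big(\frac{D_i}{D_j};q\Big)_\beta\Big(\frac{qD_j}{D_i};q\Big)_\beta.g_\rho.
\end{gather}
\end{theorem}
\begin{proof}
Let
\[
\Phi=[z^\rho]\,F\,H(z_1)\dotsm H(z_n)
=\sum_v\big([z^\rho]Fz^v\big)\,Q_{v_1}\dotsm Q_{v_n},
\]
where $v$ runs over the vectors in $\mathbb{Z}_{\geq0}^n$ with sum $|\rho|$. By
Lemma \ref{L:dominance}(1), $\Phi$ is a linear combination of the $g_\mu$ with
$\mu\geq\rho$. The monomials $z^v$ with $v$ a rearrangement of $\rho$ add up to
$(z_1\dotsm z_n)^ke_t(z)$, so the coefficient of $g_\rho$ is $C_\rho$ by
Proposition \ref{P:constant}. For $\mu>\rho$, formula (\ref{F:kernel}) and
Proposition \ref{P:vanishing} give
\[
\langle\Phi,g_\mu\rangle=[z^\rho]F\,g_\mu(z)=0.
\]
As $C_\rho\neq0$, Definition \ref{D:Q} shows that $\Phi=C_\rho Q_\rho$. Now
(\ref{F:mainvertex}) follows from Lemma \ref{L:vertex}, and
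(\ref{F:mainlowering}) from (\ref{F:lowering}).
\end{proof}

\begin{remark}
The order of the operators in (\ref{F:mainvertex}) is the one computed in the
proof of \cite[Lemma 3.3]{C} and used in \cite[Section 6]{C}. The statement of
that lemma, and the definition of $X_{-\rho}$ before \cite[Theorem 5.2]{C},
list them in the opposite order. In that order the constant needs a correction
when $t>0$:
\[
X_{-\rho_1}\dotsm X_{-\rho_n}.1\otimes e^{-n\eta/2}
=q^{-st\beta}\epsilon_q(\beta,n)\,C_\rho\,Q_\rho(q,q^\beta)\otimes e^{n\eta/2}.
\]
To see this, note that the factor of $F$ indexed by $(i,i+1)$ is
\[
(z_i-q^\beta z_{i+1})\,\frac{z_{i+1}-z_i}{z_iz_{i+1}}\,
(qz_i/z_{i+1};q)_{\beta-1}(qz_{i+1}/z_i;q)_{\beta-1},
\]
while the rest of $F$ is symmetric in $z_i,z_{i+1}$. Hence
\[
F\,H(z_1)\dotsm H(z_n)=(z_i-q^\beta z_{i+1})\sum_{b,c}K_{b,c}z_i^bz_{i+1}^c,
\qquad K_{b,c}=-K_{c,b}.
\]
The coefficients of $z_i^{k+1}z_{i+1}^k$ and $z_i^kz_{i+1}^{k+1}$ are then
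$q^\beta K_{k-1,k+1}$ and $K_{k-1,k+1}$. Reversing $\rho$ takes $st$ such
exchanges, and Lemma \ref{L:vertex} gives the claim.
\end{remark}

\end{document}
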